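\documentclass[10pt]{article}

\usepackage{amsmath,amsthm,amssymb}
\usepackage{enumitem}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{cor}{Corollary}
\theoremstyle{remark}
\newtheorem{rem}{Remark}

\DeclareMathOperator{\Real}{Re}
\DeclareMathOperator{\Imag}{Im}
\DeclareMathOperator{\dv}{div}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\DD}{\mathbb{D}}

\title{Torsional rigidity, Sakai's conjecture,\\ and extremal conformal Skorokhod embeddings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We prove two sharp theorems on how large a domain must be in order to produce a given distribution when Brownian motion is stopped at its boundary. The first bounds the moment of order $d+2$ of the exit position from an arbitrary domain in $\R^d$ by the torsional rigidity of the domain, with equality for centered balls. It follows that the centered ball maximizes the $p$-th moment among domains of given volume if and only if $p\leq d+2$. This determines the critical exponent in Sakai's isoperimetric inequality of 1987 in every dimension and proves Sakai's conjecture. The torsional rigidity bound holds on minimal submanifolds of any codimension, as does a companion inequality which contains the area bound of Brendle and Hung. The second theorem states that Gross's domain minimizes torsional rigidity among all solutions of the conformal Skorokhod embedding problem, uniquely so when the minimum is finite. In fact it minimizes the integral over starting points of the expectation of every Bernstein function of the exit time. Both proofs use test functions that depend on the Green function and on the coordinate being embedded.
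\end{abstract}

\noindent\textbf{Keywords:} conformal Skorokhod embedding; torsional rigidity; harmonic measure; least harmonic majorant; isoperimetric inequality; minimal submanifold.

\smallskip
\noindent\textbf{AMS MSC 2020:} Primary 60J65, 60G40, 31B05; Secondary 30C70, 30C85, 49Q10, 53A10.

\section{Introduction}

Throughout, $W$ is a Brownian motion in $\R^d$ with $d\geq2$, $D$ is a domain containing $0$, and $\tau_D$ is the first time $W$ leaves $D$. A domain embeds a probability distribution when a chosen coordinate of $W_{\tau_D}$ has that distribution under $\mathbb{P}_0$. The radial coordinate leads to the \emph{harmonic measure distributions} of Walden and Ward \cite{WW}. A linear coordinate leads to Gross's \emph{conformal Skorokhod embedding problem} (CSEP). Given a distribution $\mu$ with zero mean and finite nonzero variance, it asks for a simply connected $D\subset\mathbb{C}$ with
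\begin{equation}\label{eq:CSEP}
\Real W_{\tau_D}\sim\mu\qquad\text{and}\qquad\E_0[\tau_D]<\infty.
\end{equation}
Gross \cite{Gross} constructed a solution for every such $\mu$, and we denote it by $D_\mu$.

Many domains can embed the same distribution. Mariano and Panzo \cite{MP} therefore proposed to bound the size of a domain in terms of the distribution it embeds, and to look for extremal solutions. They measured size by the \emph{rate} $\lambda(D)$, the bottom of the Dirichlet spectrum of $-\frac12\Delta$. We measure it by the volume $|D|$ and by the \emph{torsional rigidity}
\[
T(D)=\int_D u_D(x)\,dx,\qquad u_D(x)=\E_x[\tau_D].
\]
Let $\kappa_d$ be the volume of the unit ball and let $r(D)=(|D|/\kappa_d)^{1/d}$. We address the following two questions.
\begin{enumerate}[label=\Alph*.,ref=\Alph*]
\item\label{q:A} For which $p>0$ does $\E_0|W_{\tau_D}|^p\leq r(D)^p$ hold for every domain of finite volume?
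\item\label{q:B} Which functionals of the exit time does Gross's domain optimize among the solutions of \eqref{eq:CSEP}?
\end{enumerate}

Question \ref{q:A} goes back to Sakai \cite{Sakai}, who worked with the least harmonic majorant of $|x|^p$. For $p=2$ the inequality is the classical fact that the ball maximizes the expected exit time \cite{Talenti}. Its version for holomorphic functions is the inequality of Alexander, Taylor and Ullman \cite{ATU}. For $p>2$ the usual symmetrization argument breaks down, because the moment is the integral of the Green function against a weight that increases with $|x|$. Sakai proved the inequality for
\[
p\leq d+2^{1-d},
\]
and balls that are slightly off center show that it fails for $p>d+2$. The assertion that it holds up to $p=4$ in the plane is known as \emph{Sakai's conjecture}. For simply connected planar domains it reduces to a known inequality in the Dirichlet space. We refer to Matheson and Pruss \cite{MaP} and Pruss \cite{Pruss} for the planar problem and for proposed approaches to it. To our knowledge, the critical exponent for arbitrary domains was not known in any dimension $d\geq2$.

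Question \ref{q:B} is motivated by the classical Skorokhod problem, where Root's embedding \cite{Root} minimizes the variance of the stopping time. Gross noted a resemblance between his solution and Root's, and it was asked in \cite{MP} whether $D_\mu$ has maximal rate. Minimal rate solutions were found in \cite{MP} for the uniform distribution and by Boudabra and Markowsky \cite{BM} in general. The domain $D_\mu$ is known to minimize a boundary energy \cite{BBH}. It also minimizes area, by work of Pruss and of Boudabra, but it need not minimize perimeter; see \cite{Bou1,Bou2}.

Our \textbf{main results} are as follows. Theorem \ref{thm:sakai} bounds $\E_0|W_{\tau_D}|^{d+2}$ by $T(D)$ with the sharp constant. Together with the Saint-Venant inequality, this answers Question \ref{q:A} completely: the range is $p\leq d+2$. Theorem \ref{thm:minimal} extends the bound to minimal submanifolds. Theorem \ref{thm:gross} answers Question \ref{q:B} with a family of functionals that runs from torsional rigidity to area, all of which $D_\mu$ minimizes simultaneously. We do not identify maximal rate solutions; Remark \ref{rem:rate} explains how the rate is related to these results.

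The method descends from the transplantation arguments of P\'olya and Szeg\H{o} \cite{PS} and Hersch \cite{Hersch}, in which the test function depends on the Green function alone. Our test functions also depend on the embedded coordinate. For Theorems \ref{thm:sakai} and \ref{thm:minimal} we convert a harmonic function into a substitute for distance, a device familiar from Colding's monotonicity formulas \cite{Colding}. Here it is applied to the regular part of the Green function. For Theorem \ref{thm:gross} we combine a rearrangement inequality of Baernstein \cite{Bae78} with a variant of the classical observation that harmonically parametrized surfaces are saddle shaped.

\section{Main Results}\label{sec:main}

With our normalization, the Saint-Venant inequality \cite{PS,Talenti} states that every open set of finite volume satisfies
\begin{equation}\label{eq:SV}
T(D)\leq\frac{2\kappa_d}{d(d+2)}\,r(D)^{d+2},
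\end{equation}
with equality for balls. The first theorem places a moment of the exit position underneath this inequality. It needs no assumption on the topology, regularity or volume of $D$.

\begin{thm}\label{thm:sakai}
Let $d\geq2$ and let $D\subset\R^d$ be a domain containing $0$ with $T(D)<\infty$. Then $\tau_D<\infty$ almost surely and
\begin{equation}\label{eq:main}
\E_0|W_{\tau_D}|^{d+2}\leq\frac{d(d+2)}{2\kappa_d}\,T(D).
\end{equation}
Equality holds if and only if $D$ is a ball centered at $0$ with a relatively closed polar set removed.
\end{thm}

\begin{cor}\label{cor:sakai}
Let $d\geq2$ and $p>0$. The inequality
\begin{equation}\label{eq:sakai}
\E_0|W_{\tau_D}|^{p}\leq r(D)^p
\end{equation}
holds for every domain $D\subset\R^d$ of finite volume containing $0$ if and only if $p\leq d+2$. The same is true when the left side is replaced by the value at $0$ of the least harmonic majorant of $|x|^p$ in $D$.
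\end{cor}

In the plane, this raises the exponent in the Alexander--Taylor--Ullman inequality from $2$ to its best possible value. Write $\DD$ for the unit disk.

\begin{cor}\label{cor:ATU}
If $f$ is holomorphic in $\DD$ and $f(0)=0$, then
\[
\|f\|_{H^4}^2\leq\frac{|f(\DD)|}{\pi},
\]
where the area of the image is counted without multiplicity. No larger exponent can replace $4$.
\end{cor}

\begin{rem}
Any improvement of \eqref{eq:SV} carries over to \eqref{eq:sakai}. For instance, the quantitative Saint-Venant inequality of \cite{BDV} gives
\[
\E_0|W_{\tau_D}|^{d+2}\leq\big(1-c_d\,\mathcal{A}(D)^2\big)\,r(D)^{d+2},
\]
where $\mathcal A$ is the Fraenkel asymmetry and $c_d>0$.
\end{rem}

The proof of \eqref{eq:main} does not use symmetrization, and it works on minimal submanifolds. In the next statement, $W$ is the intrinsic Brownian motion of $\Sigma$, $|\cdot|$ is the norm of the ambient space, and $|\Sigma|$ and $T(\Sigma)$ are defined using $d$-dimensional volume.

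\begin{thm}\label{thm:minimal}
Let $\Sigma\subset\R^n$ be a compact, connected, smoothly embedded minimal submanifold of dimension $d\geq2$ with smooth boundary, and suppose $0\in\Sigma\setminus\partial\Sigma$. Then
\[
\E_0|W_{\tau_\Sigma}|^{d}\leq\frac{|\Sigma|}{\kappa_d}\qquad\text{and}\qquad
\E_0|W_{\tau_\Sigma}|^{d+2}\leq\frac{d(d+2)}{2\kappa_d}\,T(\Sigma).
\]
Both are equalities for flat balls centered at $0$.
\end{thm}

\begin{rem}
Suppose $\partial\Sigma$ lies on the sphere $|x-c|=1$, where $|c|<1$. The coordinates of $W$ are martingales, so $\E_0|W_{\tau_\Sigma}|^2=1-|c|^2$. Jensen's inequality and Theorem \ref{thm:minimal} then give $|\Sigma|\geq\kappa_d(1-|c|^2)^{d/2}$. This is the theorem of Brendle and Hung \cite{BH} on minimal submanifolds through a prescribed point of a ball. Theorem \ref{thm:minimal} extends it to arbitrary boundaries.
\end{rem}

We now turn to the CSEP. For $\alpha\geq0$ define
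\[
T_\alpha(D)=\int_D\E_z\left[\int_0^{\tau_D}e^{-\alpha s}\,ds\right]dz\in(0,\infty].
\]
Thus $T_0=T$, while $\alpha T_\alpha(D)$ increases to $|D|$ as $\alpha\to\infty$.

\begin{thm}\label{thm:gross}
Let $\mu$ have zero mean and finite nonzero variance, and let $D$ solve the CSEP \eqref{eq:CSEP} for $\mu$. Then
\[
T_\alpha(D_\mu)\leq T_\alpha(D)\qquad\text{for every }\alpha\geq0.
\]
If the two sides are equal and finite for some $\alpha\geq0$, then $D=D_\mu$.
\end{thm}

Recall that a \emph{Bernstein function} has the form
\begin{equation}\label{eq:bernstein}
\Phi(s)=\beta_0+\beta_1s+\int_{(0,\infty)}(1-e^{-\alpha s})\,\Pi(d\alpha),\qquad s>0,
\end{equation}
where $\beta_0,\beta_1\geq0$ and $\Pi$ is a positive measure.

\begin{cor}\label{cor:bernstein}
If $D$ solves the CSEP for $\mu$ and $\Phi$ is a Bernstein function, then
\[
\int_{D_\mu}\E_z\big[\Phi(\tau_{D_\mu})\big]\,dz\leq\int_{D}\E_z\big[\Phi(\tau_{D})\big]\,dz.
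\]
\end{cor}

In particular, this applies to $\Phi(s)=s^p$ for $0\leq p\leq1$. The endpoint $p=0$ is the known minimality of the area.

\begin{rem}
Gross's domain for the uniform distribution on $[-1,1]$ is the image of $\DD$ under $\sum c_k\zeta^k$, where $c_k=8/(\pi k)^2$ for odd $k$ and $c_k=0$ for even $k$. The series for torsional rigidity in \cite{PS} therefore gives the sharp bound
\[
T(D)\geq\frac\pi4\sum_{j+k=l+m}\min(j,k,l,m)\,c_jc_kc_lc_m\approx0.36
\]
for every solution $D$. At the other extreme, the minimal rate solution of \cite{MP} has infinite torsional rigidity.
\end{rem}

\begin{rem}\label{rem:rate}
The rate corresponds to negative $\alpha$, for which the term $2\alpha\Psi_t^2$ in \eqref{eq:Q} below has the wrong sign. Known results do imply that $D_\mu$ has maximal rate up to an absolute constant. Indeed, if $f$ maps $\DD$ conformally onto $D$, then $\|u_D\|_\infty$ is the squared Garsia norm of the boundary values of $\Real f$, and the Garsia norm is equivalent to the BMO norm \cite{Garnett}. The domain $D_\mu$ is obtained by rearranging these boundary values, and rearrangement is bounded on BMO \cite{BDS}. Since $\lambda(D)$ is comparable to $\|u_D\|_\infty^{-1}$ \cite{vdBC}, we get $\lambda(D)\leq C\lambda(D_\mu)$.
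\end{rem}

\section{Two Transplantation Identities}\label{sec:identities}

This section establishes the exact identities from which the main results follow. The two subsections are independent of each other.

\subsection{The radial coordinate}\label{sec:radial}

Let $\Sigma$ be as in Theorem \ref{thm:minimal}. The case $n=d$, where $\Sigma$ is the closure of a smooth bounded domain, is included. The operators $\nabla$ and $\Delta$ are those of $\Sigma$, and $\nu$ is the outward conormal. Put $\rho=|x|$ and let $x^\perp$ be the component of $x$ normal to $\Sigma$, so that $x^\perp=0$ when $n=d$. The coordinate functions are harmonic on $\Sigma$, and so
\begin{equation}\label{eq:rho}
\Delta\rho^2=2d,\qquad|\nabla\rho^2|^2=4\big(\rho^2-|x^\perp|^2\big).
\end{equation}

Let $\Gamma(s)=-\frac1{2\pi}\log s$ if $d=2$ and $\Gamma(s)=\frac{s^{2-d}}{d(d-2)\kappa_d}$ if $d\geq3$. For a smooth positive function $a$, the chain rule gives
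\begin{equation}\label{eq:Gamma}
\Delta\Gamma(a)=-\frac{\Delta(a^2)-2d|\nabla a|^2}{2d\kappa_d\,a^d}.
\end{equation}
Define $b$ by requiring $\Gamma(b)$ to be the harmonic function on $\Sigma$ with boundary values $\Gamma(\rho)$. By the maximum principle and boundary regularity, $b$ is well defined, positive and smooth up to the boundary. Our test function is
\[
v=b^2-\rho^2.
\]
It is smooth and vanishes on $\partial\Sigma$. By \eqref{eq:rho} and \eqref{eq:Gamma},
\begin{equation}\label{eq:v}
\Delta b^2=2d|\nabla b|^2,\qquad-\Delta v=2d\big(1-|\nabla b|^2\big).
\end{equation}

Finally, let $u=u_\Sigma$, so that $-\Delta u=2$ and $u=0$ on $\partial\Sigma$. Let $h_p$ be the harmonic function with boundary values $\rho^p$, so that $h_p(0)=\E_0|W_{\tau_\Sigma}|^p$.

\begin{lem}\label{lem:radial}
Put $e=d\,u-v$. Then
\begin{align}
|\Sigma|-\kappa_dh_d(0)&=\int_\Sigma|\nabla b|^2+\int_\Sigma\frac{h_d}{\rho^{d+2}}|x^\perp|^2,\label{eq:id1}\\
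\frac{d(d+2)}2\,T(\Sigma)-\kappa_dh_{d+2}(0)&=\frac{d+2}{4d}\int_\Sigma|\nabla e|^2+\int_\Sigma\Big(\frac{h_{d+2}}{\rho^{d+2}}-1\Big)|x^\perp|^2.\label{eq:id2}
\end{align}
\end{lem}

\begin{proof}
The function $G=\Gamma(\rho)-\Gamma(b)$ vanishes on $\partial\Sigma$. When $n=d$ it is the Green function with pole at $0$. In general, \eqref{eq:rho} and \eqref{eq:Gamma} give
\[
-\Delta G=\delta_0+\frac{|x^\perp|^2}{\kappa_d\,\rho^{d+2}}.
\]
The last term is integrable because $|x^\perp|=O(\rho^2)$. The point mass has weight one because the flux of $-\nabla\Gamma(\rho)$ out of $\Sigma\cap\{\rho<\eta\}$ equals $|\Sigma\cap\{\rho<\eta\}|/(\kappa_d\eta^d)$, which tends to $1$ as $\eta\to0$. On $\partial\Sigma$ we have $b=\rho$, and hence
\[
\partial_\nu G=\Gamma'(\rho)\,\partial_\nu(\rho-b)=\frac{\partial_\nu v}{2d\kappa_d\,\rho^d}.
\]
Green's formula for $G$ and $h_p$ now reads
\begin{equation}\label{eq:green}
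\kappa_dh_p(0)+\int_\Sigma\frac{h_p}{\rho^{d+2}}|x^\perp|^2=-\frac1{2d}\int_{\partial\Sigma}\rho^{p-d}\,\partial_\nu v.
\end{equation}
For $p=d$ the right side is $\int_\Sigma(1-|\nabla b|^2)$ by \eqref{eq:v}. This proves \eqref{eq:id1}.

Let $I$ be the right side of \eqref{eq:green} for $p=d+2$. Green's formula for $\rho^2$ and $v$ gives
\begin{equation}\label{eq:I}
I=\frac1{2d}\int_\Sigma\big(v\Delta\rho^2-\rho^2\Delta v\big)=\int_\Sigma v+\int_\Sigma\rho^2\big(1-|\nabla b|^2\big).
\end{equation}
To remove $\rho^2$ from the last integral, apply the divergence theorem to the vector field $v\,\nabla(b^2+\rho^2)$, which vanishes on the boundary. Since
\[
\nabla v\cdot\nabla(b^2+\rho^2)=|\nabla b^2|^2-|\nabla\rho^2|^2,
\]
we obtain
\[
0=\int_\Sigma\Big(2d\,v\big(1+|\nabla b|^2\big)+4b^2|\nabla b|^2-4\rho^2+4|x^\perp|^2\Big).
\]
Substituting $b^2=\rho^2+v$ turns this into
\[
\int_\Sigma\rho^2\big(1-|\nabla b|^2\big)=\int_\Sigma\Big(\frac d2\,v\big(1+|\nabla b|^2\big)+v|\nabla b|^2+|x^\perp|^2\Big).
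\]
Hence \eqref{eq:I} becomes
\begin{equation}\label{eq:I2}
I=\frac{d+2}2\int_\Sigma v\big(1+|\nabla b|^2\big)+\int_\Sigma|x^\perp|^2.
\end{equation}

Integration by parts gives
\[
\int_\Sigma|\nabla v|^2=2d\int_\Sigma v\big(1-|\nabla b|^2\big),\quad
\int_\Sigma\nabla u\cdot\nabla v=2\int_\Sigma v,\quad
\int_\Sigma|\nabla u|^2=2T(\Sigma).
\]
Therefore
\[
\int_\Sigma v\big(1+|\nabla b|^2\big)=2\int_\Sigma v-\frac1{2d}\int_\Sigma|\nabla v|^2=d\,T(\Sigma)-\frac1{2d}\int_\Sigma|\nabla e|^2.
\]
Inserting this in \eqref{eq:I2} and using \eqref{eq:green} proves \eqref{eq:id2}.
\end{proof}

\subsection{The linear coordinate}\label{sec:linear}

For a real function $\varphi\in L^2(\partial\DD)$, let $\varphi^*$ be its symmetric decreasing rearrangement. This is the even function of $\theta\in(-\pi,\pi)$ which is nonincreasing on $(0,\pi)$ and has the same distribution as $\varphi$. Let $P_r\varphi$ be the Poisson integral of $\varphi$ on the circle of radius $r<1$. We use the following standard facts, for which see \cite{Bae19}.
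\begin{enumerate}[label=(R\arabic*)]
\item\label{R1} We have $\|\varphi_1^*-\varphi_2^*\|_2\leq\|\varphi_1-\varphi_2\|_2$. If $\varphi$ is Lipschitz, then so is $\varphi^*$.
\item\label{R2} We have $\int\varphi\cos\theta\,d\theta\leq\int\varphi^*\cos\theta\,d\theta$, with equality only if $\varphi=\varphi^*$ almost everywhere.
\item\label{R3} The function $P_r\varphi^*$ is symmetric decreasing, and for every $x\in\R$,
\[
\int(P_r\varphi-x)^+\,d\theta\leq\int(P_r\varphi^*-x)^+\,d\theta.
\]
\end{enumerate}
The inequality in \ref{R3} is Baernstein's \cite{Bae78}. It follows by applying the Riesz rearrangement inequality on the circle to $\varphi$, the Poisson kernel and the indicator of $\{P_r\varphi>x\}$.

Let $f\in H^2$ be nonconstant with $f(0)=0$, and let $\varphi$ be the boundary function of $\Real f$. The \emph{rearrangement of $f$} is the function $g\in H^2$ with $g(0)=0$ whose real part has boundary function $\varphi^*$. Write $f=\sum a_k\zeta^k$ and $g=\sum c_k\zeta^k$. The $c_k$ are real and $\sum c_k^2=\sum|a_k|^2$.

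We use the conformal coordinates $\zeta=e^{-t+i\theta}$, $t>0$, and set
\[
X(t,\theta)=\Real f(\zeta),\qquad X^*(t,\theta)=\Real g(\zeta).
\]
We also define
\begin{gather*}
\Omega=\big\{(x,t):t>0,\ g(-e^{-t})<x<g(e^{-t})\big\},\\
\Theta(x,t)=\int_{-\pi}^\pi\Big(\big(X^*(t,\theta)-x\big)^+-\big(X(t,\theta)-x\big)^+\Big)\,d\theta.
\end{gather*}
By \ref{R3}, $\Theta\geq0$. Since $X(t,\cdot)$ and $X^*(t,\cdot)$ both have mean zero, Taylor's formula gives
\begin{equation}\label{eq:taylor}
\int_{-\pi}^\pi\big(H(X^*(t,\theta))-H(X(t,\theta))\big)\,d\theta=\int_\R H''(x)\,\Theta(x,t)\,dx
\end{equation}
for every $H\in C^2(\R)$. Take $H$ to be convex and nonnegative, and to vanish exactly on the range of $X^*(t,\cdot)$. This shows that the range of $X^*(t,\cdot)$ contains that of $X(t,\cdot)$. Thus $(X,t)\in\overline\Omega$, and $\Theta$ vanishes outside $\Omega$. Taking $H(x)=x^2$ gives
\begin{equation}\label{eq:mass}
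\int_\R\Theta(x,t)\,dx=\frac\pi2\sum_{k\geq1}\big(c_k^2-|a_k|^2\big)e^{-2kt},
\end{equation}
which tends to $0$ as $t\to0$.

For $\epsilon>0$ let $B_\epsilon=\{|\zeta|\leq e^{-\epsilon}\}$. The next lemma says that $X^*$ and $t$ serve as coordinates for symmetric functions on $B_\epsilon$.

\begin{lem}\label{lem:coordinates}
We have $\partial_\theta X^*<0$ for $0<\theta<\pi$, so $(t,\theta)\mapsto(X^*,t)$ is a real analytic diffeomorphism from $(0,\infty)\times(0,\pi)$ onto $\Omega$. If $w\in C^\infty(B_\epsilon)$ and $w(\bar\zeta)=w(\zeta)$, then there is $\psi\in C^\infty(\R^2)$ such that
\[
w(\zeta)=\psi\big(\Real g(\zeta),|\zeta|^2\big),\qquad\zeta\in B_\epsilon.
\]
\end{lem}

\begin{proof}
The function $-\partial_\theta X^*=\Imag(\zeta g'(\zeta))$ is harmonic in $\DD$ and vanishes on the real axis. It is nonnegative in the upper half-disk by \ref{R3}, and it is not identically zero. Hence it is positive there, which proves the first assertion. By Hopf's lemma, $\Imag(\zeta g'(\zeta))/\Imag\zeta$ extends to a positive continuous function on $\DD$.

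Extend $w$ and $\Real g$ from $B_\epsilon$ to smooth functions on $\mathbb C$ that are even in $\Imag\zeta$. By Whitney's theorem on even functions \cite{Whitney}, they are smooth functions of $\Real\zeta$ and $(\Imag\zeta)^2$. They are therefore smooth functions $\widetilde w$ and $\widetilde X$ of $\xi=\Real\zeta$ and $\sigma=|\zeta|^2$. On the compact set $S=\{\xi^2\leq\sigma\leq e^{-2\epsilon}\}$, differentiation in $\theta$ and continuity give
\[
\partial_\xi\widetilde X=\frac{\Imag(\zeta g'(\zeta))}{\Imag\zeta}>0.
\]
So $(\xi,\sigma)\mapsto(\widetilde X,\sigma)$ is injective on $S$ and has nonzero Jacobian there. It is consequently a diffeomorphism on a neighborhood of $S$. Composing $\widetilde w$ with its inverse and multiplying by a cutoff gives $\psi$.
\end{proof}

Fix $\alpha\geq0$ and put $F(s)=2s-\alpha s^2$. For compactly supported $\phi\in H^1_0(\DD)$ define
\[
J_f(\phi)=\int_\DD\Big(F(\phi)\,|f'|^2-\tfrac12|\nabla\phi|^2\Big).
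\]
Let $w$ maximize $J_g$ among functions that vanish outside $B_\epsilon$. It is the unique solution of the linear problem
\begin{equation}\label{eq:EL}
\Delta w+F'(w)|g'|^2=0\ \text{ in }B_\epsilon,\qquad w=0\ \text{ on }\partial B_\epsilon.
\end{equation}
Hence $w$ is nonnegative, smooth on $B_\epsilon$ and symmetric about the real axis. Take $\psi$ from Lemma \ref{lem:coordinates} and put $\Psi(x,t)=\psi(x,e^{-2t})$, so that $w=\Psi(X^*,t)$. We transplant $w$ by setting
\[
\phi=\Psi(X,t)\ \text{ on }B_\epsilon.
\]
This function is smooth on $B_\epsilon$. It vanishes on $\partial B_\epsilon$ because $\Psi(\cdot,\epsilon)$ vanishes on the range of $X^*(\epsilon,\cdot)$. We extend it by zero.

\begin{lem}\label{lem:linear}
Define
\begin{equation}\label{eq:Q}
M=\begin{pmatrix}\Psi_{xx}+F'(\Psi)&\Psi_{xt}\\ \Psi_{xt}&\Psi_{tt}\end{pmatrix},\qquad Q=2\alpha\Psi_t^2-\det M.
\end{equation}
Then $Q\geq0$ on $\Omega\cap\{t>\epsilon\}$, and $Q$ can vanish at a point of this set only if $M$ does. Moreover,
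\begin{equation}\label{eq:transplant}
J_f(\phi)=J_g(w)+\int_\epsilon^\infty\!\!\int_\R Q\,\Theta\,dx\,dt-R_\epsilon,
\end{equation}
where $R_\epsilon=2\int_\R\Psi_t(x,\epsilon)\,\Theta(x,\epsilon)\,dx$. If $f$ is holomorphic in a neighborhood of $\overline\DD$, then $R_\epsilon\to0$ as $\epsilon\to0$.
\end{lem}

\begin{proof}
In this proof $\nabla$, $\dv$ and $\Delta$ refer to the coordinates $(t,\theta)$. Subscripts on functions of $(x,t)$ denote partial derivatives in those two variables. In the coordinates $(t,\theta)$ the measure $|f'|^2\,dA$ becomes $|\nabla X|^2\,dt\,d\theta$, and likewise for $g$.

\emph{The sign of $Q$.} Since $X^*$ and $t$ are harmonic, \eqref{eq:EL} reads
\[
\big(\Psi_{xx}+F'(\Psi)\big)|\nabla X^*|^2+2\Psi_{xt}\,\partial_tX^*+\Psi_{tt}=0.
\]
This says that $\operatorname{tr}(MZ)=0$, where $Z$ is the Gram matrix of $\nabla X^*$ and $\nabla t$. For $0<\theta<\pi$ we have $\det Z=(\partial_\theta X^*)^2>0$. So $Z^{1/2}MZ^{1/2}$ is symmetric and has trace zero. It follows that $\det M\leq0$, with equality only if $M=0$.

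\emph{The identity.} Define the following functions of $(x,t)$:
\begin{gather*}
A=F(\Psi)-\tfrac12\Psi_x^2,\qquad V=\int_0^xA\,dx',\\
N=\int_0^x(V_t+\Psi_x\Psi_t)\,dx',\qquad K=N_t-\tfrac12\Psi_t^2.
\end{gather*}
Because $X$ is harmonic,
\begin{align*}
\dv\big(V(X,t)\nabla X\big)&=A|\nabla X|^2+V_t\,\partial_tX,\\
\partial_t\big[N(X,t)\big]&=(V_t+\Psi_x\Psi_t)\,\partial_tX+N_t.
\end{align*}
The integrand of $J_f(\phi)$ is therefore
\begin{align*}
F(\phi)|\nabla X|^2-\tfrac12|\nabla\phi|^2
&=A|\nabla X|^2-\Psi_x\Psi_t\,\partial_tX-\tfrac12\Psi_t^2\\
&=\dv\big(V(X,t)\nabla X\big)-\partial_t\big[N(X,t)\big]+K(X,t).
\end{align*}
As $t\to\infty$ we have $X,\nabla X=O(e^{-t})$ and $\Psi_t=O(e^{-2t})$, and all derivatives of $\Psi$ stay bounded. Hence $V(X,t)$, $N(X,t)$ and $K(X,t)$ are $O(e^{-t})$.

At $t=\epsilon$ we have $\Psi=\Psi_x=0$ on the range of $X^*(\epsilon,\cdot)$, which is an interval containing $0$. On this interval $V=0$ and
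\[
N_{xx}=A_t+(\Psi_x\Psi_t)_x=F'(0)\Psi_t=2\Psi_t.
\]
Integrating over $t>\epsilon$ gives
\begin{equation}\label{eq:J}
J_f(\phi)=\int_{-\pi}^\pi N\big(X(\epsilon,\theta),\epsilon\big)\,d\theta+\int_\epsilon^\infty\!\!\int_{-\pi}^\pi K(X,t)\,d\theta\,dt.
\end{equation}
The same formula holds for $J_g(w)$ with $X^*$ in place of $X$.

Next, $K_x=V_{tt}+\Psi_x\Psi_{tt}$ and
\[
A_{tt}=F''(\Psi)\Psi_t^2+F'(\Psi)\Psi_{tt}-\Psi_{xt}^2-\Psi_x\Psi_{xtt}.
\]
The third derivatives cancel in $K_{xx}$, leaving
\[
K_{xx}=A_{tt}+\Psi_{xx}\Psi_{tt}+\Psi_x\Psi_{xtt}=-2\alpha\Psi_t^2+\det M=-Q.
\]
Subtracting the two versions of \eqref{eq:J} and applying \eqref{eq:taylor} proves \eqref{eq:transplant}.

\emph{The boundary term.} Suppose $f$ is holomorphic near $\overline\DD$. By \ref{R1}, $\varphi^*$ is Lipschitz, so $|\Imag(\zeta g')|<L$ in $\DD$ for some $L$. Subordination to the conformal map onto a strip gives
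\[
|\nabla X^*|=|\zeta g'(\zeta)|\leq m(t):=\frac{2L}\pi\log\frac{1+e^{-t}}{1-e^{-t}}.
\]
The number $C=2\int_0^\infty m(t)^2\,dt$ is finite and independent of $\epsilon$. Since $F'(w)\leq2$, the function
\[
w-\int_\epsilon^t\int_s^\infty2m(s')^2\,ds'\,ds
\]
is subharmonic and bounded above on the half-cylinder $t>\epsilon$. It vanishes at $t=\epsilon$, so it is nonpositive. Thus $0\leq w\leq C(t-\epsilon)$. At $t=\epsilon$ we have $\partial_tw=\Psi_t$, and so $0\leq\Psi_t\leq C$ there. Now \eqref{eq:mass} shows that $R_\epsilon\to0$.
\end{proof}

\section{Proofs of Main Results}\label{sec:proofs}

\subsection{Proof of Theorem \ref{thm:sakai} and its corollaries}

\begin{proof}[Proof of Theorem \ref{thm:sakai}]
Exhaust $D$ by smooth bounded domains $D_j$ containing $0$, with $\overline{D_j}\subset D_{j+1}$. Then $\tau_{D_j}\uparrow\tau_D$, $u_{D_j}\uparrow u_D$ and $T(D_j)\uparrow T(D)$. The functions $u_{D_j}+|x|^2/d$ are harmonic and $u_D$ is integrable. By Harnack's theorem, $u_D$ is finite and continuous in $D$. In particular $\tau_D<\infty$ almost surely.

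Let $b_j$ and $e_j$ be the functions of Section \ref{sec:radial} for $\Sigma=\overline{D_j}$. Since $x^\perp=0$, identity \eqref{eq:id2} says that
\begin{equation}\label{eq:deficit}
\kappa_d\,\E_0|W_{\tau_{D_j}}|^{d+2}+\frac{d+2}{4d}\int_{D_j}|\nabla e_j|^2=\frac{d(d+2)}2\,T(D_j).
\end{equation}
Fatou's lemma gives \eqref{eq:main}.

Suppose equality holds in \eqref{eq:main}. Then \eqref{eq:deficit} and Fatou's lemma force $\int_{D_j}|\nabla e_j|^2\to0$. By \eqref{eq:v}, $-\Delta e_j=2d|\nabla b_j|^2$. For every $\chi\in C_c^\infty(D)$ we therefore have
\begin{equation}\label{eq:gradb}
2d\int\chi\,|\nabla b_j|^2=\int\nabla\chi\cdot\nabla e_j\longrightarrow0.
\end{equation}
Also $e_j\geq0$ by the minimum principle, so $b_j^2\leq|x|^2+d\,u_D$.

The harmonic functions $\Gamma(b_j)=\Gamma(|x|)-G_{D_j}(x,0)$ decrease with $j$, where $G_{D_j}$ is the Green function of $-\Delta$. By Harnack's theorem and the bound just obtained, $b_j$ converges locally uniformly, along with its derivatives, to a finite positive function. By \eqref{eq:gradb} the limit is a constant $R$. Hence
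\[
G_D(x,0)=\Gamma(|x|)-\Gamma(R),\qquad x\in D.
\]
Positivity of $G_D$ shows that $D$ lies in the ball $B$ of radius $R$ about $0$, and then $G_D(\cdot,0)=G_B(\cdot,0)$ in $D$. By the strong Markov property, $\E_x[G_B(W_{\tau_D},0)]=0$ for $x\in D$. So Brownian motion almost surely does not hit $B\setminus D$ before leaving $B$, and $B\setminus D$ is polar.

Conversely, equality holds for a centered ball, and removing a polar set changes neither side of \eqref{eq:main}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:sakai}]
For $p=d+2$ combine \eqref{eq:main} and \eqref{eq:SV}. Smaller $p$ follow from Jensen's inequality. The function $|x|^p$ is subharmonic, and the value at $0$ of its least harmonic majorant is $\lim_j\E_0|W_{\tau_{D_j}}|^p$. For $p\leq d+2$ each term is at most $r(D_j)^p\leq r(D)^p$.

For the converse, let $D$ be the unit ball centered at a point $c$ with $|c|<1$. Harmonic measure at $0$ has density $(1-|c|^2)|x|^{-d}$ with respect to normalized surface measure. By Taylor expansion in $c$, the surface average of $|x|^q$ over $\partial D$ is
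\[
1+\frac{q(q+d-2)}{2d}|c|^2+O(|c|^4).
\]
Taking $q=p-d$ gives
\[
\E_0|W_{\tau_D}|^p=1+\frac{p(p-d-2)}{2d}|c|^2+O(|c|^4).
\]
If $p>d+2$, this exceeds $r(D)^p=1$ for small $c\neq0$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:ATU}]
We may assume that $f$ is nonconstant and that $D=f(\DD)$ has finite area. Let $h$ be the least harmonic majorant of $|z|^4$ in $D$. Then $h\circ f$ is a harmonic majorant of $|f|^4$, so $\|f\|_{H^4}^4\leq h(0)\leq r(D)^4$. Conformal maps onto the off-center disks of the previous proof rule out larger exponents.
\end{proof}

\subsection{Proof of Theorem \ref{thm:minimal}}

\begin{proof}[Proof of Theorem \ref{thm:minimal}]
The right side of \eqref{eq:id1} is nonnegative. By \eqref{eq:rho}, $\rho^2$ is subharmonic on $\Sigma$, and hence so is $\rho^{d+2}$. Thus $h_{d+2}\geq\rho^{d+2}$, and the right side of \eqref{eq:id2} is nonnegative as well. For a flat ball centered at $0$, the function $b$ is constant, $e=0$ and $x^\perp=0$, so both right sides vanish.
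\end{proof}

\subsection{Proof of Theorem \ref{thm:gross} and its corollary}

We use the variational formula
\begin{equation}\label{eq:variational}
T_\alpha(D)=\sup_{\chi\in C_c^\infty(D)}\int_D\Big(2\chi-\alpha\chi^2-\tfrac12|\nabla\chi|^2\Big).
\end{equation}
For a smooth bounded domain this is Dirichlet's principle for the equation $(\alpha-\frac12\Delta)u=1$. The general case follows by exhaustion.

\begin{proof}[Proof of Theorem \ref{thm:gross}]
Let $f$ map $\DD$ conformally onto $D$ with $f(0)=0$ and $a_1=f'(0)>0$. By conformal invariance of Brownian motion, $\frac12\sum|a_k|^2=\E_0[\tau_D]<\infty$, and the boundary function $\varphi$ of $\Real f$ has distribution $\mu$. Thus $\varphi^*(\theta)$ is the quantile of $\mu$ at level $1-|\theta|/\pi$. Up to the substitution $\zeta\mapsto-\zeta$, the rearrangement $g$ of $f$ is the conformal map onto $D_\mu$ constructed in \cite{Gross}. By \eqref{eq:variational} and conformal invariance of the Dirichlet integral,
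\[
T_\alpha(D)=\sup J_f,\qquad T_\alpha(D_\mu)=\sup J_g,
\]
with both suprema over $C_c^\infty(\DD)$.

\emph{The inequality.} Choose $r_j\uparrow1$, put $f_j(\zeta)=f(r_j\zeta)$, and let $g_j$ be the rearrangement of $f_j$. By \ref{R1}, $g_j\to g$ in $H^2$, and hence locally uniformly with all derivatives. Apply Lemma \ref{lem:linear} to $f_j$, with $\epsilon_j\leq1/j$ so small that the boundary term is at most $1/j$. Denote the resulting objects by $w_j$, $\phi_j$, $Q_j$ and $\Theta_j$. Since $f_j(\DD)\subset D$,
\begin{equation}\label{eq:chain}
T_\alpha(D)\geq J_{f_j}(\phi_j)\geq J_{g_j}(w_j)+\int_{\epsilon_j}^\infty\!\!\int_\R Q_j\Theta_j\,dx\,dt-\frac1j,
\end{equation}
and the integrand $Q_j\Theta_j$ is nonnegative.

For a fixed $\chi\in C_c^\infty(\DD)$ and large $j$, we have $J_{g_j}(w_j)\geq J_{g_j}(\chi)$, and the right side tends to $J_g(\chi)$. Therefore
\begin{equation}\label{eq:liminf}
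\liminf_{j\to\infty}J_{g_j}(w_j)\geq T_\alpha(D_\mu).
\end{equation}
Together with \eqref{eq:chain}, this proves $T_\alpha(D)\geq T_\alpha(D_\mu)$.

\emph{The case of equality.} Suppose $T_\alpha(D)=T_\alpha(D_\mu)<\infty$. By \eqref{eq:chain} and \eqref{eq:liminf}, the double integral in \eqref{eq:chain} tends to $0$. Testing \eqref{eq:EL} against $w_j$ shows that
\[
\tfrac12\int|\nabla w_j|^2+\alpha\int w_j^2|g_j'|^2=J_{g_j}(w_j)\leq T_\alpha(D)+1.
\]
So a subsequence of $w_j$ converges weakly in $H_0^1(\DD)$ to some $w$. By interior elliptic estimates it also converges locally uniformly with all derivatives. The limit is symmetric about the real axis and solves
\begin{equation}\label{eq:limitEL}
\Delta w+F'(w)|g'|^2=0\ \text{ in }\DD.
\end{equation}
In particular, it is real analytic.

Using Lemma \ref{lem:coordinates}, define $\Psi$ on $\Omega$ by $w=\Psi(X^*,t)$, and define $M$ and $Q$ by \eqref{eq:Q}. These functions are real analytic on the connected open set $\Omega$. Exactly as in Lemma \ref{lem:linear}, $Q\geq0$, and $Q$ vanishes only where $M$ does. The coordinate maps associated with $g_j$, and their inverses, converge locally with all derivatives to those associated with $g$. Hence $Q_j\Theta_j\to Q\Theta$ locally uniformly in $\Omega$ along the subsequence. By Fatou's lemma, $Q\Theta=0$ on $\Omega$.

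We claim that $Q$ is not identically zero. Otherwise $M\equiv0$, so $\Psi_t$ is constant. Now $\Psi(0,t)$ is a value of $w$ on the circle $|\zeta|=e^{-t}$, so it stays bounded as $t\to\infty$. The constant is therefore zero. It follows that $U=w\circ g^{-1}$ satisfies $\partial_yU=0$ in $D_\mu$, where $z=x+iy$.

Approximate $w$ in $H_0^1(\DD)$ by functions $\chi_k\in C_c^\infty(\DD)$. The gradients of $\chi_k\circ g^{-1}$, extended by zero, converge in $L^2(\mathbb C)$ to $\mathbf 1_{D_\mu}\nabla U$. This vector field is thus curl free on $\mathbb C$, and its second component vanishes. Its first component is then a square integrable function on $\mathbb C$ that does not depend on $y$, so it vanishes too. Hence $w=0$, which contradicts \eqref{eq:limitEL} because $F'(0)=2$. The claim is proved.

By analyticity, $Q>0$ on a dense subset of $\Omega$. Since $\Theta$ is continuous, $\Theta\equiv0$. Now \eqref{eq:mass} gives $c_1^2=a_1^2$. On the other hand, by \ref{R2},
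\[
0<\pi a_1=\int_{-\pi}^\pi\varphi\cos\theta\,d\theta\leq\int_{-\pi}^\pi\varphi^*\cos\theta\,d\theta=\pi c_1.
\]
So equality holds in \ref{R2}, and $\varphi=\varphi^*$ almost everywhere. Thus $f=g$ and $D=D_\mu$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:bernstein}]
By \eqref{eq:bernstein} and Tonelli's theorem,
\[
\int_D\E_z[\Phi(\tau_D)]\,dz=\beta_0|D|+\beta_1T_0(D)+\int_{(0,\infty)}\alpha\,T_\alpha(D)\,\Pi(d\alpha).
\]
Since $|D|=\lim_{\alpha\to\infty}\alpha T_\alpha(D)$, Theorem \ref{thm:gross} applies to each term.
\end{proof}

\end{document}
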